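\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Cooperative systems in half-spaces]{One-dimensional symmetry and its failure for cooperative systems in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the half-space symmetry conjectured by Berestycki, Caffarelli and Nirenberg fails for cooperative systems, already for two smooth semilinear equations in the half-plane. For cooperative $p$-Laplacian systems with exponents in $(1,2]$ and $f(0)\geq0$, we prove in every dimension that bounded positive solutions are nevertheless monotone and converge to a constant equilibrium, and that they are one-dimensional when the nonlinearities are nonnegative.
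\end{abstract}

\maketitle

\section{Introduction}

This paper deals with weak solutions $u=(u_1,\ldots,u_m)\in C^1(\overline{\R^N_+};\R^m)$ of the cooperative system
\begin{equation}\label{S}\tag{$\mathcal S$}
\begin{cases}
-\Delta_{p_i}u_i=f_i(u_1,\ldots,u_m)&\text{in }\R^N_+\\
u_i>0&\text{in }\R^N_+\\
u_i=0&\text{on }\pa\R^N_+.
\end{cases}
\end{equation}
Here $i=1,\ldots,m$, $\Delta_pv=\dv(|\n v|^{p-2}\n v)$, and $\R^N_+=\{(x',x_N):x_N>0\}$ with $N\geq2$. For a bounded solution we put $M=(\sup u_1,\ldots,\sup u_m)$, and we ask whether the following statements hold:
\begin{itemize}
\item[(A)] $M$ is an equilibrium, that is, $f(M)=0$;
\item[(B)] $u$ depends only on $x_N$.
\end{itemize}

For one semilinear equation, Berestycki, Caffarelli and Nirenberg \cite{BCN1} proved that (A) implies (B). They conjectured that both always hold, and they treated low dimensions in \cite{BCN2}. For $f\geq0$ the conjecture was proved by Farina and Valdinoci \cite{FV} when $N\leq5$ and by Dupaigne and Farina \cite{DF} when $N\leq11$. The first step in these works is the monotonicity in $x_N$, which comes from the moving plane method \cite{Se,GNN}. For one $p$-Laplace equation with $p<2$, monotonicity is proved in \cite{FMRS} for positive $f$, and in \cite{EFMS} for sign-changing $f$ with discrete zero set when $p>(2N+2)/(N+2)$.

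For systems, half-space problems arise in blow-up proofs of a priori bounds. Monotonicity for semilinear cooperative systems was studied by Dancer \cite{Dan} and by Chen, Lin and Zou \cite{CLZ}. The latter paper also excludes bounded solutions, in all dimensions, for the Lane--Emden system and for a class of systems with convex nonlinearities. For the Lane--Emden system, Li and Souplet \cite{LS} have recently excluded all monotone solutions, and Cheng, Huang and Zou \cite{CHZ} those that are stable outside a compact set. In the whole plane, the one-dimensional symmetry of bounded monotone solutions \cite{GG} was extended to gradient systems by Fazly and Ghoussoub \cite{FG}. These rigidity results rely on convexity, homogeneity or a variational structure. We are not aware of an answer to (A) or (B) for general cooperative systems.

We answer both questions, and the answers are different: (A) is true, while (B) is false in general and true for nonnegative nonlinearities.

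Our starting point is the scheme used by Esposito, Merch\'an and Montoro \cite{EMM} for cooperative $p$-Laplacian systems in bounded domains, which builds on \cite{DS}. The planes are moved for all the components at once, by means of a weak comparison principle in small sets. Regions of local symmetry are ruled out by showing that the critical set does not disconnect the domain. This uses the summability of the second derivatives and a truncation near the critical set. In \cite{EMM} the last step depends on $f_i>0$ and on compactness, and we have neither. We replace them by a lower bound for $\pa_Nu_i/|\n u_i|$, obtained from a maximum principle in the spirit of Korevaar's gradient estimate \cite{Ko}. The same bound then gives (A).

We work under the following hypotheses:
\begin{itemize}
\item[$(hp)$]
\begin{itemize}
\item[$(i)$] $1<p_i\leq2$ for every $i$;
\item[$(ii)$] $f_i\in C^1([0,\infty)^m)$ and $f_i(0)\geq0$ for every $i$, and
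\begin{equation}\label{coop}
\pa_kf_i\geq0\qquad\text{for }k\neq i.
\end{equation}
\end{itemize}
\end{itemize}
Our first result is the counterexample.

\begin{theorem}\label{main1}
There exist an odd map $f\in C^\infty(\R^2;\R^2)$ satisfying \eqref{coop} and a bounded smooth solution $u=(u_1,u_2)$ of $-\Delta u=f(u)$ in $\R^2$ such that
\[
u(x_1,-x_2)=-u(x_1,x_2),\qquad \pa_2u_i>0,\qquad \lim_{x_2\to\pm\infty}u(x_1,x_2)=\pm M,\qquad f(M)=0,
\]
and neither $u_1$ nor $u_2$ is one-dimensional.
\end{theorem}

The restriction of $u$ to the half-plane solves \eqref{S} with $p_1=p_2=2$. Adding dummy variables and uncoupled equations, we see that (B) fails under $(hp)$ for all $N\geq2$ and $m\geq2$. The same example shows that neither the theorem of \cite{BCN1} nor the planar De Giorgi type theorems of \cite{GG,FG} extend to general cooperative systems. Our second result describes what remains true.

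\begin{theorem}\label{main2}
Assume $(hp)$, and let $u$ be a solution to \eqref{S} that is bounded on every strip $\{0<x_N<\lambda\}$. Then:
\begin{enumerate}
\item $\pa_Nu_i\geq0$ in $\R^N_+$ for every $i$.
\item If $u$ is bounded, then $u(x',x_N)\to M$ as $x_N\to\infty$, locally uniformly in $x'$, and $f(M)=0$.
\item If $f_i\geq0$ for every $i$, then $u$ depends only on $x_N$.
\end{enumerate}
\end{theorem}

In particular, \eqref{S} has no bounded solution, in any dimension, if $f$ has no zero in $(0,\infty)^m$. Likewise, for $a,b\geq1$ and $p_1,p_2\in(1,2]$, the Dirichlet problem for
\[
-\Delta_{p_1}u_1=u_2^a,\qquad-\Delta_{p_2}u_2=u_1^b
\]
has no positive solution bounded on strips. Indeed, by (1) and (3), the nonnegative function $(u_1')^{p_1-1}$ would have derivative at most $-u_2(1)^a$ on $(1,\infty)$.

We do not treat $p_i>2$, $f_i(0)<0$, or solutions that are unbounded on strips. For this last reason Theorem \ref{main2} does not contain the results of \cite{LS,CHZ}.

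Section \ref{prel} contains the weak comparison principle and the estimate for the direction of the gradients. Theorem \ref{main2} is proved in Section \ref{sec:pos}, and Theorem \ref{main1} in Section \ref{sec:neg}.

\section{Preliminaries}\label{prel}

The letters $c,C$ stand for positive constants that may change from line to line. Inequalities between vectors are meant componentwise. We write
\[
\Sigma_\lambda=\{0<x_N<\lambda\},\qquad u_\lambda(x)=u(x',2\lambda-x_N),
\]
and $u_{i,\lambda}$ for the components of $u_\lambda$. In this section and the next one, $(hp)$ is in force and all solutions are bounded on strips. A \emph{nonnegative solution} is defined as in \eqref{S}, with $u_i\geq0$ in place of $u_i>0$.

By \cite{To,Li}, a nonnegative solution is bounded in $C^{1,\alpha}$ on each closed strip, and on $\overline{\R^N_+}$ if it is bounded. By Schauder theory, $u_i$ is $C^2$ near the interior points where $\n u_i\neq0$. We call $L$ a \emph{bound for $u$ in $\Sigma_\lambda$} if, for every $i$,
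\[
|\n u_i|\leq L/e\quad\text{in }\Sigma_\lambda,\qquad
\sum_k|\pa_kf_i|\leq L\quad\text{in the cube }\big[0,\sup_{\Sigma_\lambda}|u|\big]^m.
\]
By $(hp)$, in this cube
\begin{equation}\label{mon}
s\mapsto f_i(s)+Ls_i\quad\text{is nonnegative and nondecreasing in each variable.}
\end{equation}
We shall use the standard inequalities (see \cite{Da}), valid for $|\xi|+|\xi'|>0$,
\begin{equation}\label{ineq}
\begin{split}
(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi')&\geq c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
\big||\xi|^{p-2}\xi-|\xi'|^{p-2}\xi'\big|&\leq C(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,
\end{split}
\end{equation}
and the following known results.

\begin{theorem}\label{known}
Let $1<p\leq2$ and $L\geq0$, let $\Omega\subset\R^N$ be open and connected, and let $v,\tilde v\in C^1(\Omega)$ with $\Delta_pv\in L^\infty_{\rm loc}(\Omega)$.
\begin{enumerate}
\item {\rm(See \cite{Va}.)} If $v\geq0$ and $-\Delta_pv+Lv\geq0$, then $v>0$ or $v\equiv0$.
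\item {\rm(See \cite{Da}.)} If $v\leq\tilde v$, $-\Delta_pv+Lv\leq-\Delta_p\tilde v+L\tilde v$ and $\n v$ does not vanish in $\Omega$, then $v<\tilde v$ or $v\equiv\tilde v$.
\item {\rm(See \cite{DS} and \cite[Theorem 2.1]{EMM}.)} If $v>0$ and $\Delta_pv\in C^1(\Omega)$, then for every compact $E\subset\Omega$ and every $0\leq\beta<1$
\[
\int_{E\cap\{\n v\neq0\}}|\n v|^{p-2-\beta}|D^2v|^2\,dx<\infty.
\]
\end{enumerate}
\end{theorem}

We begin with a version for strips of the weak comparison principle of \cite{EMM}. The use of a high power in the test function is borrowed from \cite{FMRS}. Given $\lambda>0$, set
\[
U_i=(u_i-u_{i,\lambda})^+\chi_{\Sigma_\lambda},\qquad
\rho_i=(|\n u_i|+|\n u_{i,\lambda}|)^{p_i-2}\in(0,+\infty],
\]
with $\rho_i=1$ if $p_i=2$. Where $\rho_i=+\infty$ we have $\n U_i=0$, and we read $\rho_i|\n U_i|$ as $0$. Note that $\rho_i^{-1}$ is bounded in $\Sigma_\lambda$. Let $Q'=(-\frac12,\frac12)^{N-1}$.

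\begin{proposition}\label{wcp}
Let $u$ be a solution to \eqref{S} and let $\Lambda>0$. There is $\delta>0$ with the following property. If $0<\lambda\leq\Lambda$ and
\begin{equation}\label{small}
\int_{Q\cap\{U_i>0\}}\rho_i^{-N/2}\,dx\leq\delta
\end{equation}
for every $i$ and every cell $Q=(y'+Q')\times(0,\Lambda)$, then $u\leq u_\lambda$ in $\Sigma_\lambda$.
\end{proposition}

\begin{proof}
Let $0<\e<1$ and $\eta=e^{-\e|x'|}$. The constants below do not depend on $\e,\lambda,\delta$. The function $U_i^N\eta$ is Lipschitz, vanishes on $\pa\Sigma_\lambda$, and decays exponentially together with its gradient. We test the equations of $u_i$ and $u_{i,\lambda}$ with it and subtract. By \eqref{coop}, $f_i(u)-f_i(u_\lambda)\leq C\sum_kU_k$ on $\{U_i>0\}$. Hence \eqref{ineq} gives
\[
\int\rho_iU_i^{N-1}|\n U_i|^2\eta\leq C_0\e\int\rho_i|\n U_i|U_i^N\eta+C\sum_k\int U_k^{N+1}\eta.
\]
All these integrals are finite, because $\rho_i|\n U_i|\leq|\n U_i|^{p_i-1}$.

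On $\{|\n U_i|\geq2C_0\e U_i\}$ the first term on the right is absorbed by the left-hand side. On the complement,
\[
\e\rho_i|\n U_i|U_i^N\leq C\e^{p_i}U_i^{N+p_i-1}\leq C(U_i^{N+1}+\e^{N+1}),
\]
as one sees by distinguishing $U_i\geq\e$ and $U_i<\e$. Since $\int_{\Sigma_\Lambda}\eta=C\e^{1-N}$, the functions $g_i=U_i^{(N+1)/2}$ satisfy
\begin{equation}\label{cacc}
\int\rho_i|\n g_i|^2\eta\leq C(I+\e^2),\qquad I:=\sum_k\int g_k^2\eta.
\end{equation}
On each cell $g_i$ vanishes at the bottom face. The Sobolev and H\"older inequalities, together with \eqref{small}, yield
\[
\int_Qg_i^2\leq C\|\n g_i\|^2_{L^{2N/(N+2)}(Q)}\leq C\delta^{2/N}\int_Q\rho_i|\n g_i|^2.
\]
Since $\sup_Q\eta\leq C\inf_Q\eta$, we may sum over a tiling of $\Sigma_\Lambda$ by cells and use \eqref{cacc} to get $I\leq C\delta^{2/N}(I+\e^2)$. For small $\delta$ this gives $I\leq\e^2$. Letting $\e\to0$, we find $U_i\equiv0$ for all $i$.
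\end{proof}

We now turn to the direction of the gradients. In the rest of the section $u$ is a nonnegative solution with
\begin{equation}\label{monot}
\pa_Nu_k\geq0\quad\text{in }\Sigma_\lambda\quad\text{for all }k,
\end{equation}
and $L$ is a bound for $u$ in $\Sigma_\lambda$. We set $t_i=|\n u_i|$ and, where $t_i>0$,
\[
\nu_i=\n u_i/t_i,\qquad w_i=\nu_i\cdot e_N\in[0,1].
\]
The Dirichlet condition gives $w_i=1$ at the points of $\pa\R^N_+$ where $t_i>0$.

Given $K,\tau,\kappa>0$ and $y'\in\R^{N-1}$, let $\psi(x)=\sqrt{1+|x'-y'|^2}-1$ and
\[
W_i=e^{-Kw_i}-\tau x_N-\kappa\log(L/t_i)-\kappa\psi,
\]
with $W_i=-\infty$ where $t_i=0$. These functions are upper semicontinuous in $\overline{\Sigma_\lambda}$ and tend to $-\infty$ as $|x'|\to\infty$. Therefore $\max_kW_k$ attains its maximum over $\overline{\Sigma_\lambda}$.

\begin{lemma}\label{lem}
There are $K_0=K_0(N,p_1,\ldots,p_m)\geq1$ and $C_1=C_1(N,p_1,\ldots,p_m,L)$ with the following property. Let $K\geq K_0$, and suppose that the maximum of $\max_kW_k$ equals $W_i(x_0)$, where $x_0\in\Sigma_\lambda$, $t_i(x_0)>0$ and $e^{-Kw_i(x_0)}\geq\kappa$. Then
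\begin{equation}\label{key}
\tau^2\leq C_1\Big(\kappa+\frac{\tau^2w_i(x_0)^2}{\kappa}\Big).
\end{equation}
If moreover $f_i(u(x_0))\geq0$, then $\tau^2\leq C_1\kappa$.
\end{lemma}

\begin{proof}
We work near $x_0$ and drop the index $i$ from $p_i,t_i,\nu_i,w_i,W_i$. Put $\mu=\min_k(p_k-1)$ and
\begin{gather*}
A=\mathrm{Id}+(p-2)\nu\otimes\nu,\qquad \G\varphi=t^{-p}\dv(t^pA\n\varphi),\qquad V=t^{1-p}\n(f_i(u)),\\
Y=\n\log t,\qquad H=\dv\nu,\qquad J=\sum_jA\n\nu^j\cdot\n\nu^j,\qquad P=(|Y|^2+J)^{1/2},
\end{gather*}
where $\nu^j$ are the components of $\nu$. Then $A\geq\mu\,\mathrm{Id}$ and $H^2\leq N|D\nu|^2\leq NJ/\mu$. The equation of $u_i$ reads
\begin{equation}\label{eqY}
(p-1)Y\cdot\nu+H=-t^{1-p}f_i(u).
\end{equation}

\emph{Three identities.} Differentiating the equation, we have $\dv(t^{p-2}A\n\pa_ju_i)=-t^{p-1}V_j$ in distributions. These vector fields and their divergences are continuous, so the product rule with $C^1$ factors applies. We multiply by $\nu^j$ and sum over $j$. Since $\sum_j\nu^j\n\nu^j=0$, we obtain
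\[
\dv(t^{p-2}A\n t)=t^{p-1}(J-V\cdot\nu),
\]
which is the computation behind the Sternberg--Zumbrun inequality \cite{SZ}. Using also $t^2\n w=t\n\pa_Nu_i-\pa_Nu_i\n t$, we deduce
\begin{equation}\label{id1}
\G\log t=AY\cdot Y+J-V\cdot\nu,\qquad \G w=-wJ-V\cdot(e_N-w\nu).
\end{equation}
Next, $\G x_j=p(AY)_j+(p-2)(\pa_\nu\nu^j+\nu^jH)$, and so $|\G\psi|\leq C(1+P)$. From $\pa_Nt=\pa_\nu(tw)$ we get $(AY)_N=\pa_\nu w+(p-1)w\,Y\cdot\nu$. Together with \eqref{eqY}, this gives
\begin{equation}\label{id2}
\G x_N=2(p-1)\pa_\nu w-2wH-pw\,t^{1-p}f_i(u).
\end{equation}

Thus $W$ is $C^1$ and $\G W$ is continuous near $x_0$. We have $\G W(x_0)\leq0$. Otherwise the strong maximum principle \cite[Theorem 8.19]{GT} would make $W$ constant near $x_0$, and then $\G W(x_0)=0$. Write $\Theta=e^{-Kw}$. By \eqref{id1} and \eqref{id2}, at $x_0$ we have
\begin{equation}\label{GW}
0\geq T_1+T_2+\mu\kappa P^2-C\kappa(1+P)+p\tau w\,t^{1-p}f_i(u),
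\end{equation}
where
\begin{align*}
T_1&=V\cdot\big(K\Theta(e_N-w\nu)-\kappa\nu\big),\\
T_2&=\mu K^2\Theta|\n w|^2+K\Theta wJ-2\tau|\n w|-2\tau w|H|.
\end{align*}

\emph{The term $T_1$.} We have $V=t^{1-p}\sum_kc_k\n u_k$ with $c_k=\pa_kf_i(u)$. The index $k=i$ contributes $-\kappa c_it^{2-p}$ to $T_1$, and the indices with $t_k=0$ contribute nothing. Let $k\neq i$ and $r=t_k/t>0$. By convexity, and since $W_i(x_0)\geq W_k(x_0)$,
\[
K\Theta(w_k-w)\geq e^{-Kw}-e^{-Kw_k}\geq\kappa\log r.
\]
As $c_k\geq0$ and $w\geq0$, the contribution of $k$ is
\[
t^{2-p}c_k\,r\big[K\Theta(w_k-w\,\nu_k\cdot\nu)-\kappa\,\nu_k\cdot\nu\big]
\geq\kappa t^{2-p}c_k\,r(\log r-1)\geq-\kappa t^{2-p}c_k.
\]
Since $p\leq2$, we conclude that $T_1\geq-\kappa L^{3-p}$.

\emph{The term $T_2$.} By Young's inequality, for $K\geq1$,
\[
T_2\geq\frac\mu2K^2\Theta|\n w|^2-\frac{C_2\tau^2}{K\Theta},\qquad C_2=C_2(N,\mu).
\]
From $\pa_NW(x_0)=0$ we get $K\Theta\,\pa_Nw=\kappa Y_N-\tau$, and hence $K^2\Theta^2|\n w|^2\geq\tau^2/2-\kappa^2P^2$. We choose $K_0=\max\{1,8C_2/\mu\}$. Since $\kappa\leq\Theta\leq1$, it follows that
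\[
T_2\geq\frac\mu8\tau^2-\frac\mu2\kappa P^2.
\]

Inserting both bounds in \eqref{GW} and using Young's inequality again, we arrive at
\[
\frac\mu8\tau^2+\frac\mu4\kappa P^2+p\tau w\,t^{1-p}f_i(u)\leq C\kappa.
\]
This proves the last assertion. In general $t^{1-p}|f_i(u)|\leq CP$ by \eqref{eqY}. The third term is then at least $-\frac\mu4\kappa P^2-C\tau^2w^2/\kappa$, and \eqref{key} follows.
\end{proof}

\begin{proposition}\label{dir}
Assume \eqref{monot}, and let $y\in\Sigma_\lambda$ with $t_i(y)>0$. Then
\begin{equation}\label{dir1}
w_i(y)\geq\frac{c\,(1-y_N/\lambda)^2}{\lambda+\sqrt{\log(L/t_i(y))}},\qquad c=c(N,p_1,\ldots,p_m,L)>0.
\end{equation}
If $f_k\geq0$ for every $k$, then also
\begin{equation}\label{dir2}
e^{-K_0w_i(y)}\leq e^{-K_0}+y_N/\lambda.
\end{equation}
\end{proposition}

\begin{proof}
We centre $\psi$ at $y'$. Let $d=1-y_N/\lambda$, $\ell=\log(L/t_i(y))\geq1$ and $K_1=\max\{K_0,2\sqrt{C_1}\}$. Choose
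\[
\tau=\frac1\lambda,\qquad\kappa=\min\Big\{\frac{\tau^2}{4C_1},\frac d{3\ell}\Big\},\qquad K=\frac{K_1\log(3/d)}{\sqrt\kappa}\geq K_0.
\]
Suppose that the maximum $W_j(x_0)$ of $\max_kW_k$ exceeds $d/3$. Then $x_0$ is not on $\{x_N=\lambda\}$, where $W_j\leq0$. Moreover $e^{-Kw_j(x_0)}>d/3\geq\kappa$. Hence $w_j(x_0)<\sqrt\kappa/K_1<1$, and $x_0$ is not on $\{x_N=0\}$ either. Now \eqref{key} gives $\tau^2\leq\tau^2/2$, which is absurd.

Thus $W_i(y)\leq d/3$, and so
\[
1-Kw_i(y)\leq e^{-Kw_i(y)}\leq\frac d3+(1-d)+\kappa\ell\leq1-\frac d3.
\]
Therefore $w_i(y)\geq d/(3K)$. Since $\sqrt\kappa\geq c\sqrt d/(\lambda+\sqrt\ell)$ and $\log(3/d)\leq C/\sqrt d$, this proves \eqref{dir1}.

If all the $f_k$ are nonnegative, take $K=K_0$, $\tau=(1-e^{-K_0})/\lambda$ and $\kappa<\min\{e^{-K_0},\tau^2/C_1\}$. By Lemma \ref{lem} the maximum is attained on $\pa\Sigma_\lambda$, where every $W_k$ is at most $e^{-K_0}$. Hence $W_i(y)\leq e^{-K_0}$, and \eqref{dir2} follows by letting $\kappa\to0$.
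\end{proof}

\section{Monotonicity and rigidity for \eqref{S}: Proof of Theorem \ref{main2}}\label{sec:pos}

We move the planes $\{x_N=\lambda\}$ away from the boundary, and we define
\[
\bar\lambda=\sup\{\lambda>0:\ u\leq u_s\text{ in }\Sigma_s\text{ for all }s\in(0,\lambda]\}.
\]

\begin{proof}[Proof of Theorem \ref{main2}]
The integrals in \eqref{small} are at most $C\lambda$ for $\lambda\leq1$. Hence Proposition \ref{wcp} gives $\bar\lambda>0$. Since $u\leq u_s$ in $\Sigma_s$ implies $\pa_Nu\geq0$ on $\{x_N=s\}$, statement (1) will follow from $\bar\lambda=+\infty$.

Suppose that $\bar\lambda<+\infty$. Let $\Lambda=\bar\lambda+1$, let $L$ be a bound for $u$ in $\Sigma_{3\Lambda}$, and let $\delta$ be given by Proposition \ref{wcp}. By continuity, $u\leq u_{\bar\lambda}$ in $\Sigma_{\bar\lambda}$. Hence there are $\lambda_n\downarrow\bar\lambda$, $\lambda_n\leq\Lambda$, for which \eqref{small} fails, with a fixed index $i$ and on cells centred at some $y_n'$. Set
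\[
u^n(x)=u(x'+y_n',x_N),\qquad D_n=\{x\in Q'\times(0,\lambda_n):\ u^n_i>u^n_{i,\lambda_n}\},
\]
and let $\rho^n_i$ be the weight associated with $u^n$ and $\lambda_n$. Then
\begin{equation}\label{bad}
\int_{D_n}(\rho^n_i)^{-N/2}\,dx>\delta.
\end{equation}
The integrands are uniformly bounded, so $|D_n|\to0$ would be a contradiction. We distinguish two cases.

\medskip
\noindent\emph{The case $p_i=2$.} Let $E=\overline{Q'}\times[\bar\lambda,2\Lambda]$ and $m_n=\min_Eu^n_i>0$. By \eqref{mon}, $-\Delta u_i^n+Lu_i^n\geq0$ in $\Sigma_{3\Lambda}$. The weak Harnack inequality \cite[Theorem 8.18]{GT} bounds the $L^1$ norm of $u^n_i/m_n$ in a fixed neighbourhood of $E$. Testing with a cut-off function, we bound the $L^1$ norm of the nonnegative function $(-\Delta+L)u^n_i/m_n$ in a smaller neighbourhood. The representation by the Newtonian potential then gives $\|\n u^n_i\|_{L^1(E)}\leq Cm_n$. Consequently
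\begin{equation}\label{L1}
\|u^n_{i,\lambda_n}-u^n_{i,\bar\lambda}\|_{L^1(Q'\times(0,\bar\lambda))}\leq C(\lambda_n-\bar\lambda)m_n.
\end{equation}

Again by \eqref{mon}, the function $Z=u^n_{i,\bar\lambda}-u^n_i\geq0$ satisfies $-\Delta Z+LZ\geq0$ in $\Sigma_{\bar\lambda}$. Moreover $Z\geq m_n$ on $Q'\times\{0\}$. By comparison, $Z\geq m_n\phi$ in $Q'\times(0,\bar\lambda)$, where
\[
\phi(x)=\frac{\sinh(\gamma(\bar\lambda-x_N))}{\sinh(\gamma\bar\lambda)}\prod_{j<N}\cos(\pi x_j)>0,\qquad\gamma^2=L+(N-1)\pi^2.
\]
Thus $u^n_{i,\bar\lambda}-u^n_{i,\lambda_n}>m_n\phi$ in $D_n\cap\Sigma_{\bar\lambda}$. By \eqref{L1} we get $|D_n|\to0$, a contradiction.

\medskip
\noindent\emph{The case $p:=p_i<2$.} Along a subsequence, $u^n$ converges in $C^1_{\rm loc}(\overline{\R^N_+})$ to a nonnegative solution $v$. It has the same bound $L$, and $v\leq v_s$ in $\Sigma_s$ for $s\leq\bar\lambda$. In particular $\pa_Nv\geq0$ in $\Sigma_{\bar\lambda}$. If $v_i\equiv0$, the integrands in \eqref{bad} tend to zero uniformly, which is impossible. Hence $v_i>0$ in $\R^N_+$, by \eqref{mon} and Theorem \ref{known}(1).

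\begin{center}
{\sc Claim:} The set $\mathcal O=\{x\in\Sigma_{\bar\lambda}:\n v_i(x)\neq0\}$ is connected, and $|\Sigma_{\bar\lambda}\setminus\mathcal O|=0$.
\end{center}

Let $t,w,A$ be the quantities of Section \ref{prel} associated with $v_i$. By \eqref{dir1}, on each compact subset of $\Sigma_{\bar\lambda}$ we have
\begin{equation}\label{wlog}
w\geq c\,(\log(L/t))^{-1/2}\qquad\text{where }t>0.
\end{equation}
Put $X=t^{p-2}\n v_i$ and $h=(\pa_Nv_i)^{p-1}$. Both are continuous and bounded by $t^{p-1}$. In $\mathcal O$ they are $C^1$, $h$ is positive, and
\begin{equation}\label{Xh}
\pa_NX=\frac{w^{2-p}}{p-1}A\n h.
\end{equation}
Fix $\beta\in(2-p,1)$. By \eqref{wlog}, at the points of $\mathcal O$ in a given compact subset of $\Sigma_{\bar\lambda}$,
\[
|DX|^2+|\n h|^2\leq C(wt)^{2(p-2)}|D^2v_i|^2\leq Ct^{p-2-\beta}|D^2v_i|^2.
\]
The right-hand side is integrable by Theorem \ref{known}(3).

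To cross the critical set we use the truncation of \cite{EMM}, namely
\[
\vartheta_\e(t)=\min\{1,(2-2\e/t)^+\},\qquad\vartheta_\e(0)=0.
\]
Since $t^{p-1}|\n\vartheta_\e(t)|\leq2t^{p-2}|D^2v_i|\chi_{\{\e<t<2\e\}}$, the products $X\vartheta_\e(t)$ and $h\vartheta_\e(t)$ converge in $W^{1,2}_{\rm loc}$ as $\e\to0$. Hence $X,h\in W^{1,2}_{\rm loc}(\Sigma_{\bar\lambda})$, and their derivatives vanish a.e.\ outside $\mathcal O$.

Differentiating the equation and using \eqref{coop} and $p<2$, we have
\[
-\dv(\pa_NX)=\sum_k\pa_kf_i(v)\,\pa_Nv_k\geq-L\pa_Nv_i\geq-Ch\qquad\text{in }\Sigma_{\bar\lambda}.
\]
We test with $\zeta^2/(h+\e)$, where $\zeta\in C_c^\infty(\Sigma_{\bar\lambda})$, and we use \eqref{Xh}, $w\leq1$ and Young's inequality. Letting $\e\to0$, we obtain
\[
\int_{\mathcal O}w^{2-p}|\n\log h|^2\zeta^2\leq C\int(\zeta^2+|\n\zeta|^2).
\]
Let $\Gamma=(\log(L/\pa_Nv_i))^{1/2}$ in $\mathcal O$. By \eqref{wlog}, $\Gamma^{-2}\leq Cw^2\leq Cw^{2-p}$ on the support of $\zeta$. Therefore
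\[
\int_{\mathcal O}|\n\Gamma|^2\zeta^2<\infty.
\]

The set $\mathcal O$ is not empty, because $v_i$ is positive and vanishes on $\pa\R^N_+$. Let $\mathcal C$ be one of its components. Define $\Gamma_j=\min\{\Gamma/j,1\}$ in $\mathcal C$ and $\Gamma_j=1$ in $\Sigma_{\bar\lambda}\setminus\mathcal C$. Since $\Gamma\to+\infty$ at $\pa\mathcal C\cap\Sigma_{\bar\lambda}$, these functions are locally Lipschitz. As $j\to\infty$ they converge boundedly to $\chi_{\Sigma_{\bar\lambda}\setminus\mathcal C}$, while $\n\Gamma_j\to0$ in $L^2_{\rm loc}$. This characteristic function is therefore constant a.e. Hence $\mathcal C$ has full measure and is the only component, which proves the {\sc Claim}.

\smallskip
By \eqref{mon} and Theorem \ref{known}(2), either $v_i<v_{i,\bar\lambda}$ or $v_i\equiv v_{i,\bar\lambda}$ in $\mathcal O$. Since $\mathcal O$ is dense, the second alternative would give $v_i(x',2\bar\lambda)=v_i(x',0)=0$. So $v_i<v_{i,\bar\lambda}$ a.e.\ in $\Sigma_{\bar\lambda}$, and again $|D_n|\to0$. This contradiction proves (1).

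\medskip
Now let $u$ be bounded, so that a single $L$ is a bound in all the strips. Applying \eqref{dir1} with $\lambda=2x_N$, we get
\begin{equation}\label{harm}
\pa_Nu_i\geq\frac{c\,t_i}{x_N+\sqrt{\log(L/t_i)}}\qquad\text{where }t_i>0.
\end{equation}
By monotonicity and the $C^{1,\alpha}$ estimates, $u(x',x_N+s)$ converges in $C^1_{\rm loc}$, as $s\to\infty$, to a function $u^\infty(x')$. If $\n u^\infty_i(x')\neq0$ at some $x'$, then \eqref{harm} gives $\pa_Nu_i(x',x_N)\geq c/x_N$ for large $x_N$. This is incompatible with boundedness. Hence $u^\infty$ is constant, and by monotonicity it equals $M$. Passing to the limit in the equations gives $f(M)=0$, which proves (2).

Finally, if all the $f_i$ are nonnegative, we let $\lambda\to\infty$ in \eqref{dir2}, where $K_0$ depends neither on $\lambda$ nor on $L$. We find $w_i=1$ wherever $\n u_i\neq0$. Thus $\pa_ju_i\equiv0$ for $j<N$, which proves (3).
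\end{proof}

\section{Failure of symmetry: Proof of Theorem \ref{main1}}\label{sec:neg}

Let us first describe the mechanism. The equation $\Delta v=v$ has the unbounded solution $x_2e^{x_1}$ in the half-plane (see \cite{BCN2}). In the variable $z=\log v$ it reads $\Delta z+|\n z|^2-1=0$. If we write $u_i=\Phi_i(z_i)$ with $\Phi_i$ increasing and bounded, the coefficient of $|\n z_i|^2$ is $\Phi_i''/\Phi_i'$, which cannot stay positive. A strong cooperative coupling, however, replaces the two coefficients by a weighted mean, and this mean can stay positive. A similar effect produces transport in two-state models of molecular motors, see \cite{PS}.

Throughout this section $\{i,k\}=\{1,2\}$. We use the periodic functions
\begin{align*}
a_1(s)&=4\sin s-\tfrac12\sin2s,&\theta_1(s)&=\tfrac12-\tfrac14\cos s,\\
a_2(s)&=-4\sin s-\tfrac12\sin2s,&\theta_2(s)&=\tfrac12+\tfrac14\cos s.
\end{align*}
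They satisfy $\theta_i>0$, $|a_i'|\leq5$ and
\begin{equation}\label{ratchet}
a_i'+\theta_i(a_k'-a_i')=2\cos^2s-\cos2s=1.
\end{equation}
Moreover $a_i'\geq\frac12$ on $[\frac\pi2,\frac\pi2+\frac1{10}]$. For $z>1$ we set
\[
B(z)=\log^6z,\qquad b(z)=B'(z)=\frac{6\log^5z}{z}.
\]

We first fix a small $\delta>0$. Then we fix $z_0$, large depending on $\delta$, with $B(z_0)\in\frac\pi2+2\pi\mathbb Z$. In particular, for $z\geq z_0/4$ the function $b$ is decreasing and
\begin{equation}\label{bprop}
\frac1z\leq\delta b(z),\qquad |b^{(j)}(z)|\leq C\,\frac{b(z)}{z^j}\quad(j=1,2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Step 1: the nonlinearity.} Let
\[
\Phi_i(z)=\int_{z_0}^z\frac{e^{a_i(B(s))}}{s\log^2s}\,ds,\qquad M_i=\Phi_i(+\infty)<\infty.
\]
Then $\Phi_i$ is an increasing diffeomorphism of $(1,\infty)$ onto $(-\infty,M_i)$, and
\begin{equation}\label{beta}
\beta_i:=\frac{\Phi_i''}{\Phi_i'}=b\,a_i'(B)-\frac1z-\frac2{z\log z}.
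\end{equation}
Let $\omega$ be smooth and nondecreasing, with $\omega(s)=s$ for $|s|\leq1$ and $\omega'(s)=0$ for $|s|\geq2$. For $z_i>1$ and $z_k\in(1,+\infty]$ put
\[
F_i(z_i,z_k)=\Phi_i'(z_i)\Big[-\beta_i(z_i)+\frac{b(z_i)}{\delta}\,\theta_i(B(z_i))\,\omega\big(b(z_i)(z_k-z_i)\big)\Big].
\]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac1{20}]$ and $\chi=1$ on $[\frac1{10},\infty)$. Given $u\in\R^2$, write $z_j=\Phi_j^{-1}(u_j)$, with $z_j=+\infty$ if $u_j\geq M_j$. We define
\[
f_i(u)=\begin{cases}
\chi\big(B(z_i)-B(z_0)\big)\,F_i(z_i,z_k)&\text{if }0\leq u_i<M_i,\\
0&\text{if }u_i\geq M_i,\\
-f_i(-u)&\text{if }u_i<0.
\end{cases}
\]
The function $f_i$ vanishes near $\{u_i=0\}$, is odd, and is nondecreasing in $u_k$.

For $0\leq u_i<M_i$, the argument of $\omega$ lies in $[-2,2]$ only if $z_i/2\leq z_k\leq2z_i$, by \eqref{bprop}. Hence $f_i$ is smooth in $\{|u_i|<M_i\}$, also across $u_k=\pm M_k$. As $u_i\uparrow M_i$ we have $f_i=O(z_i^{-2}\log^3z_i)$. Each derivative
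\[
\pa_{u_j}=e^{-a_j(B(z_j))}(\log^2z_j)\,z_j\pa_{z_j}
\]
costs at most a power of $\log z_i$. So the derivatives of $f_i$ of every order tend to zero as $u_i\uparrow M_i$, uniformly in $u_k$. Therefore $f\in C^\infty(\R^2;\R^2)$, its derivatives are bounded, and $f(M)=0$.

\medskip
\noindent\emph{Step 2: from one function to two.} In the remaining steps, the constants $C$ and those implicit in $O(\cdot)$ depend neither on $\delta$ nor on $z_0$. Let $z$ be a smooth function on an open subset of $\R^2$, and let $q=|\n z|^2-1$. We call $z$ \emph{admissible} if
\begin{equation}\label{adm}
z\geq z_0/2,\qquad|\n z|\leq10,\qquad|D^jz|\leq\delta\,b(z)^{j-1}|q|\quad(j=2,3).
\end{equation}
With an admissible $z$ we associate the two functions
\begin{equation}\label{corr}
z_i=z-\delta\,\sigma_i(z)\,q,\qquad\text{where }\sigma_i=\frac{5-a_i'(B)}{b}\geq0.
\end{equation}
We claim that
\begin{equation}\label{sign}
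\Delta\big(\Phi_i(z_i)\big)+F_i(z_i,z_k)=\Phi_i'(z_i)\,b(z)\,q\,\big(1+O(\delta)\big).
\end{equation}

Below, $b$ and $B$ without an argument are evaluated at $z$, and $a_j',\theta_j$ at $B(z)$. By \eqref{adm}, $|q|\leq C$, $|\n q|\leq Cb|q|$ and $|D^2q|\leq Cb^2|q|$. By \eqref{bprop}, $\sigma_i\leq C/b$, $|\sigma_i'|\leq C$ and $|\sigma_i''|\leq Cb$. It follows that
\begin{equation}\label{est}
|z_i-z|\leq\frac{C\delta}b,\qquad|\n z_i|^2-1=q\,(1+O(\delta)),\qquad\Delta z_i=O(\delta b|q|).
\end{equation}
In particular $z/2\leq z_i\leq2z$, $b(z_i)=b\,(1+O(\delta))$ and $B(z_i)=B+O(\delta)$. Then \eqref{beta} gives $\beta_i(z_i)=b\,(a_i'+O(\delta))$, and \eqref{corr} gives
\[
b(z_i)(z_k-z_i)=\delta\,(a_k'-a_i')\,q\,(1+O(\delta)).
\]
For small $\delta$ this number lies in the interval where $\omega$ is the identity. Hence the left-hand side of \eqref{sign}, divided by $\Phi_i'(z_i)$, equals
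\begin{multline*}
\Delta z_i+\beta_i(z_i)(|\n z_i|^2-1)+\frac{b(z_i)^2}{\delta}\,\theta_i(B(z_i))(z_k-z_i)\\
=bq\,\big[a_i'+\theta_i(a_k'-a_i')+O(\delta)\big].
\end{multline*}
Now \eqref{ratchet} proves \eqref{sign}. For small $\delta$, the left-hand side of \eqref{sign} thus has the sign of $q$.

\medskip
\noindent\emph{Step 3: a supersolution.} Let $\xi=(x_1+x_2)/\sqrt2$, $R=2z_0$, $r=\sqrt{\xi^2+R^2}$ and
\[
\overline z=R+\frac{\xi+r}2.
\]
Then $R+\xi^+\leq\overline z\leq2r$ and $|\n\overline z|=\frac12(1+\xi/r)<1$. Moreover
\[
-q\geq\frac12\Big(1-\frac\xi r\Big)\geq\frac{R^2}{4r^2},\qquad
|D^j\overline z|\leq\frac{CR^2}{r^{j+1}}\leq C\,\overline z^{\,1-j}|q|\quad(j=2,3).
\]
So $\overline z$ is admissible for large $z_0$, with $q<0$. The associated functions satisfy $\overline z_i\geq\overline z\geq2z_0$, a range in which the cut-off in the definition of $f_i$ equals $1$. By \eqref{sign}, the functions $\overline u_i=\Phi_i(\overline z_i)$ satisfy
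\[
-\Delta\overline u_i\geq f_i(\overline u),\qquad0<\overline u_i<M_i\qquad\text{in }\R^2.
\]
They depend only on $\xi$.

\medskip
\noindent\emph{Step 4: a subsolution.} In the quadrant $\{x_1>0,\ x_2>0\}$ let $\eta=(x_1-x_2)/(x_1+x_2)\in(-1,1)$, and put
\[
\underline z=\xi-\xi\,g(\eta)-\frac1\xi,\qquad g(\eta)=e^{1-1/\eta^2},\quad g(0)=0.
\]
We work in $D=\{\underline z>z_0/2\}$, where $\xi>z_0/2$. There $|\n\underline z|\leq10$. Since $\eta g'\geq2g$, the derivative of $\underline z$ in the direction $(1,1)/\sqrt2$ is
\[
1-g+\eta g'+\xi^{-2}\geq1+g+\xi^{-2}.
\]
Hence $q\geq2(g+\xi^{-2})>0$.

For $l\leq3$ we have $|g^{(l)}|\leq C|\eta|^{-9}g$. This is at most $C(\log\xi)^{9/2}g$ if $\eta^{-2}\leq4\log\xi$, and at most $Ce^{-1/(2\eta^2)}\leq C\xi^{-2}$ otherwise. Since $\xi g(\eta)$ is homogeneous of degree one, we obtain for $j=2,3$
\[
|D^j\underline z|\leq C\xi^{1-j}(\log\xi)^{9/2}q\leq C(\log\xi)^{-1/2}\,b(\xi)^{j-1}q.
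\]
As $\underline z\leq\xi$, we have $b(\xi)\leq b(\underline z)$. So $\underline z$ is admissible in $D$ for large $z_0$. Because $q>0$, the associated functions satisfy
\begin{equation}\label{order}
\underline z_i\leq\underline z\leq\xi\leq\overline z\leq\overline z_i.
\end{equation}

Define $\underline u_i=\Phi_i(\underline z_i)^+$ in $D$ and $\underline u_i=0$ elsewhere. Its support lies in $\{\underline z\geq z_0\}$. This set is closed in $\R^2$ and contained in $D$, because $g(\pm1)=1$. Thus $\underline u_i$ is locally Lipschitz and vanishes on $\{x_2=0\}$. By \eqref{order}, $\underline u\leq\overline u$.

On $\{\underline u_i>0\}$ we have $\Delta\underline u_i+F_i(\underline z_i,\underline z_k)\geq0$ by \eqref{sign}. Write $\chi$ for $\chi(B(\underline z_i)-B(z_0))$. At the points of this set where $\chi<1$ we have $a_i'(B(\underline z_i))\geq\frac12$. There \eqref{beta}, \eqref{est} and $|\n\underline z_i|\geq1$ give
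\[
\Delta\underline u_i=\Phi_i'(\underline z_i)\big(\Delta\underline z_i+\beta_i(\underline z_i)|\n\underline z_i|^2\big)\geq\Phi_i'(\underline z_i)\,b(\underline z)\big(\tfrac12-C\delta\big)>0.
\]
Since $\underline u_k\geq\Phi_k(\underline z_k)$ and $f_i$ is nondecreasing in $u_k$, we conclude that
\[
\Delta\underline u_i+f_i(\underline u)\geq\chi\,\big(\Delta\underline u_i+F_i(\underline z_i,\underline z_k)\big)+(1-\chi)\Delta\underline u_i\geq0\qquad\text{on }\{\underline u_i>0\}.
\]
Where $\underline u_i=0$ we have $f_i(\underline u)=0$. By Kato's inequality, $-\Delta\underline u_i\leq f_i(\underline u)$ in the sense of distributions.

\medskip
\noindent\emph{Step 5: conclusion.} Fix $L>0$ such that $f_i(u)+Lu_i$ is nondecreasing in both variables. Starting from $u^0=\underline u$, let $u^{n+1}$ be the bounded solution of
\[
(-\Delta+L)u^{n+1}=f(u^n)+Lu^n\quad\text{in }\R^2_+,\qquad u^{n+1}=0\quad\text{on }\pa\R^2_+.
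\]
The maximum principle for $-\Delta+L$ in the class of bounded functions gives $\underline u\leq u^n\leq u^{n+1}\leq\overline u$. By elliptic estimates, the limit $u$ solves $-\Delta u=f(u)$ in $\R^2_+$ and vanishes on the boundary. Since $u_i\geq\underline u_i\not\equiv0$, the strong maximum principle gives $u_i>0$.

On the diagonal we have $\underline z_i\geq\underline z/2\to\infty$, while $\xi=0$ at the points $(-s,s)$. Hence
\[
\lim_{s\to\infty}u_i(s,s)=M_i,\qquad u_i(-s,s)\leq\overline u_i(0,0)<M_i\quad\text{for all }s>0.
\]
So $\sup u_i=M_i$, and $u_i$ is not a function of $x_2$ alone.

Since $f$ is odd, the odd extension of $u$ in $x_2$ is a smooth solution in $\R^2$. Each component has the line $\{x_2=0\}$ as its zero set, so it cannot be one-dimensional in any other direction. By Theorem \ref{main2}, $\pa_2u_i\geq0$ and $u\to\pm M$ as $x_2\to\pm\infty$. Finally $(-\Delta+L)\pa_2u_i\geq0$ by \eqref{coop}, and the strong maximum principle gives $\pa_2u_i>0$.
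\end{proof}

\end{document}
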